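\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathfrak B}
\newcommand{\Er}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\rn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The spectral limit under persistent noise]{Backward uniqueness from infinity and the spectral limit for parabolic SPDEs with persistent noise}
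\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic SPDEs in space dimension at most three, driven by finitely many Brownian motions through time independent operators of order zero. The noise may be large, degenerate and non-commuting, and no spectral gap is assumed. We prove that, almost surely and for all initial data at once, no nonzero solution of the linear equation decays faster than exponentially. Thus there are infinitely many finite Lyapunov exponents and the Oseledets spaces are complete. Bounded, exponentially decaying solutions of semilinear equations have one of these exponents as their exact rate. This gives a stochastic version of the Foias--Saut theorem for the periodic Navier--Stokes equations in dimensions two and three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Foias and Saut \cite{FS} showed that the Dirichlet quotient of a nonzero regular solution of the unforced Navier--Stokes equations converges to an eigenvalue of the Stokes operator. Every such solution therefore decays at an exact exponential rate, and the rates sort the initial data into a flag of spectral manifolds whose intersection is $\{0\}$. Ghidaglia \cite{Gh} gave an abstract version.

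Brze\'zniak and Neklyudov \cite{BN} took up the question for SPDEs, with a view to the spectral manifolds of the multiplicative ergodic theory of \cite{Ru,FlS}. They proved backward uniqueness in finite time (see also \cite{BR}) and the existence of a spectral limit. The second result uses integrability conditions on the whole half-line, which in their example make the noise die out. Under a noise that persists the Dirichlet quotient will in general fluctuate, and its limit has to be replaced by that of $t^{-1}\log|u(t)|$. For linear equations this limit exists by Ruelle's theorem \cite{Ru}, but the theorem allows the value $-\infty$. The problem is to exclude that value, that is, to prove backward uniqueness from $t=\infty$.

Bounds on the coefficients are not enough for this. If the gaps in the spectrum of the principal part are bounded, there is a bounded time periodic perturbation for which every solution decays like $e^{-ct^2}$; see \cite{EKZ}, and \cite{Ku} for the related problem in Floquet theory. The classical remedies are large spectral gaps and spatial averaging \cite{MPS}, which beyond dimension one are available only for special geometries.

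For random equations, Hairer and Rosati \cite{HR} proved that the exponent of each fixed initial datum is finite for linear systems on tori of any dimension, with homogeneous non-degenerate multiplicative noise. Related results concern equations driven by the non-degenerately forced Navier--Stokes flow \cite{HPRY,PR} and transport noise made of Fourier modes \cite{CC,St}. In these works the null set depends on the datum. They do not decide whether the slow Oseledets subspaces, which depend on the future of the noise, have trivial intersection. We prove that they do for noise of order zero in dimension at most three, with no non-degeneracy, smallness or genericity assumption.

The paper is organised as follows. The rest of this section contains the assumptions and the results. Section~\ref{s2} proves a weighted estimate on the half-line, which rests on an almost exact formula for the growth of $N$-dimensional volumes. Section~\ref{s3} derives the spectral limit and Section~\ref{s4} gives examples. Standard facts are collected in the appendix.

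Three borrowed ideas should be named. Deducing completeness from a trace identity goes back to Liv\v sic (see \cite{GK}). Volume elements are used as in \cite{CF}. Bounding Lyapunov exponents below by subharmonicity is due to Herman \cite{He}, and convexity of means is used for the same purpose in \cite{DK}.

\medskip
Let $H$ be a real, separable, infinite dimensional Hilbert space with norm $|\cdot|$, and let $W$ be a two-sided Wiener process in $\R^m$.

\begin{trivlist}
\item[\textbf{(A1)}] The operator $A$ is self-adjoint and strictly positive with compact inverse, and its eigenvalues $\nu_1\le\nu_2\le\dots$ satisfy $\#\{j:\nu_j\le\lambda\}\le c\lambda^{3/2}$.
\end{trivlist}

Put $V=D(A^{1/2})$, $\|x\|=|A^{1/2}x|$ and $\Lambda(x)=\|x\|^2/|x|^2$. Let $\B$ be the set of bounded operators $B$ on $H$ such that $B$ and $B^*$ preserve $D(A)$ and their commutators with $A$ extend to bounded maps $V\to H$. Such operators are bounded on $V$ and on $V'$. We let $\|B\|_\B$ be the larger of $\|B\|_{\mathcal L(H)}+\|B\|_{\mathcal L(V)}+\|[A,B]\|_{\mathcal L(V,H)}$ and the same quantity for $B^*$. Then $\B$ is a Banach algebra.

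\begin{trivlist}
\item[\textbf{(A2)}] $B_1,\dots,B_m\in\B$.
\item[\textbf{(A3)}] The map $F:V\to V'$ is continuous, and for some $\vartheta>0$ and some increasing function $c(\cdot)$,
\[
\|F(x)\|_{V'}\le c(\|x\|)\,|x|^\vartheta\|x\|\quad(x\in V),\qquad |F(x)|\le c(\|x\|)(1+|Ax|)\|x\|\quad(x\in D(A)).
\]
\end{trivlist}

We consider the Stratonovich equation
\begin{equation}\label{eq}
du+Au\,dt=\sum_{k=1}^mB_ku\circ dW^k+f\,dt .
\end{equation}
Since the data may depend on the whole noise, we define solutions path by path. Let $G(t,s)\in\B$ solve $dG=\sum_kB_kG\circ dW^k$ with $G(s,s)=I$ (Theorem~\ref{rough}).

\begin{definition}\label{def}
Let $f\in L^2_{\rm loc}([0,\infty);V')$ and $G=G(\cdot,0)$. A function $u\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ is a solution of \eqref{eq} if $v=G^{-1}u$ satisfies
\begin{equation}\label{eqv}
v'+Av+G^{-1}[A,G]v=G^{-1}f .
\end{equation}
It is a strong solution if also $u\in C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);D(A))$.
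\end{definition}

For adapted data this is the usual variational solution, by It\^o's product rule. Let $S(t,s)$ be the solution operator for $f=0$. We say that $u$ \emph{decays superexponentially} if $e^{at}|u(t)|\to0$ as $t\to\infty$ for every $a$.

\begin{theorem}\label{thm-lin}
Assume \textbf{(A1)} and \textbf{(A2)}. Then $S$ has infinitely many finite Lyapunov exponents $\lambda_1>\lambda_2>\cdots$, and almost surely the following hold.
\begin{enumerate}
\item[(i)] For every $x\in H\setminus\{0\}$ the limit of $t^{-1}\log|S(t,0)x|$ as $t\to\infty$ exists and is one of the $\lambda_j$.
\item[(ii)] The Oseledets spaces of the $\lambda_j$ span a dense subspace of $H$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-nl}
Assume \textbf{(A1)}--\textbf{(A3)}. Almost surely, every strong solution of \eqref{eq} with $f=-F(u)$ such that
\begin{equation}\label{decay}
u(0)\ne0,\qquad \sup_{t\ge0}\|u(t)\|<\infty,\qquad \limsup_{t\to\infty}t^{-1}\log|u(t)|<0
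\end{equation}
has the following property. There are $j\ge1$, $x\in H\setminus\{0\}$ and $\delta>0$ with
\begin{equation}\label{asym}
\lim_{t\to\infty}t^{-1}\log|u(t)|=\lambda_j,\qquad |u(t)-S(t,0)x|=O\big(e^{-\delta t}|u(t)|\big).
\end{equation}
If moreover $B_k^*=-B_k$ for all $k$ and $\lb F(y),y\rb=0$ for all $y\in V$, then
\begin{equation}\label{cesaro}
\lim_{t\to\infty}\frac1t\int_0^t\Lambda(u(s))\,ds=-\lambda_j .
\end{equation}
\end{theorem}

Both theorems follow from an estimate of Carleman type. Write $\mu^\pm=\mu\pm\mu^{0.97}$.

\begin{theorem}\label{thm-car}
Assume \textbf{(A1)} and \textbf{(A2)}. There are deterministic numbers $\mu_i\in[e^{\sqrt i},e^{\sqrt{i+1}}]$ such that, almost surely, for all $i\ge i_0(\omega)$ and $\mu=\mu_i$, every superexponentially decaying solution of \eqref{eq} satisfies
\begin{equation}\label{car}
\sup_{t\ge0}e^{\mu^-t}|u(t)|\le e^{\mu^{0.97}}\Big(|u(0)|+\sup_{t\ge0}e^{\mu^+t}\|f\|_{L^2(t,t+1;V')}\Big).
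\end{equation}
\end{theorem}

\begin{remark}
Gradient noise, which is allowed in the finite time theorem of \cite{BN}, is not covered. Neither are second order equations in dimension four or more, or multiplication noise for the Stokes operator with no-slip walls. The numerical exponents have not been optimised.
\end{remark}

\section{Proof of Theorem \ref{thm-car} on the weighted estimate}\label{s2}

In this section all spaces are complexified. For operators, $\|\cdot\|$ is the norm of $\mathcal L(H)$ and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Constants $C$ depend only on $A$ and the $B_k$, and $\mu$ is always large.

\subsection{Pathwise estimates}
A \emph{noise} is a geometric $\frac25$-H\"older rough path $\xi$ in $\C^m$, with homogeneous norm $\rn\xi$. Definition~\ref{def} makes sense for any noise, and we write $S^\xi$ for its solution operator. An interval of length at most one is \emph{$\rho$-short} if $\|G(t,s)-I\|_\B\le\rho$ for all $s,t$ in it, where $G(s,t)=G(t,s)^{-1}$.

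\begin{lemma}\label{path}
There is $\rho_0>0$ such that on every $\rho$-short interval $[s,t]$ with $\rho\le\rho_0$:
\begin{enumerate}
\item[(a)] $\sup_{[s,t]}|u|+\|u\|_{L^2(s,t;V)}\le C(|u(s)|+\|f\|_{L^2(s,t;V')})$;
\item[(b)] $\|S^\xi(t,s)-e^{-(t-s)A}\|\le C\rho$;
\item[(c)] if $f=0$ and $u(s)\neq0$, then $\big|\log\frac{|u(t)|}{|u(s)|}+\int_s^t\Lambda(u)\big|\le C\rho\big(1+\int_s^t\Lambda(u)\big)$.
\end{enumerate}
Here $\rho_0$ and $C$ depend only on $A$. For all $t>s$ the operator $S^\xi(t,s)$ is injective and bounded from $H$ to $V$. If $Z$ is a complex Cameron--Martin path, then $S^{\xi+Z}$ depends holomorphically on $Z$ and
\begin{equation}\label{type}
\log\|S^{\xi+Z}(1,0)\|\le C(1+\rn\xi_{[0,1]})^{5/2}+C\int_0^1|\dot Z|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eqv} with $G=G(\cdot,s)$. Since $|G^{-1}[A,G]v|\le C\rho\|v\|$, the energy estimate gives (a) and Duhamel's formula gives (b). For (c), note that $|v|=(1+O(\rho))|u|$ and
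\[
\tfrac{d}{dt}|v|^2=-2\re\lb Au,(G^{-1})^*G^{-1}u\rb=-2(1+O(\rho))\|u\|^2 .
\]
Smoothing is standard for \eqref{eqv}, and injectivity follows from Theorem~\ref{BU}. For the last assertion keep the operator $G$ of $\xi$, and treat $\sum_k\dot Z^kG^{-1}B_kGv$ as a bounded perturbation in \eqref{eqv}. By Theorem~\ref{rough}, $[0,1]$ splits into $C(1+\rn\xi)^{5/2}$ intervals that are $\rho_0$-short. Apply Gronwall's lemma on each of them.
\end{proof}

Let $\Xi_n=(1+\rn W_{[n,n+1]})^{5/2}$. These variables are i.i.d.\ and integrable, so $\Xi_n=o(n)$. Iterating (a), we obtain almost surely, for all solutions of \eqref{eq},
\begin{equation}\label{temp}
\sup_{[t,t+1]}|u|+\|u\|_{L^2(t,t+1;V)}\le e^{o(t)}\big(|u(t)|+\|f\|_{L^2(t,t+1;V')}\big).
\end{equation}

\subsection{Volumes and their excess energy}
Given $\mu$, let $P$ be the spectral projection of $A$ for $[0,\mu]$, let $Q=I-P$, and let $N\le c\mu^{3/2}$ be the rank of $P$. Set
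\[
\eta=\mu^{-1/30},\qquad \Er=\mu^{14/15}\log\mu,\qquad w=P+\eta Q,\qquad b_k=wB_kw^{-1},
\]
\[
\sigma=\tfrac12\sum_k\Tr(PB_kQB_k)\in\R,\qquad \ell=\sigma-\Tr(AP).
\]
The weight $w$ commutes with $A$, and $\|b_k\|_\B\le C/\eta$.

\begin{lemma}\label{thr}
For large $i$ there is $\mu=\mu_i\in[e^{\sqrt i},e^{\sqrt{i+1}}]$ such that $|\nu_j-\mu|\ge\mu^{-1}$ for all $j$ and
\[
a^2:=\sum_k\big(\|QB_kP\|_2^2+\|PB_kQ\|_2^2\big)\le C\mu\log\mu,\qquad \#\{j:|\nu_j-\mu|\le\eta^{-7}\}\le C\eta^{-7}\mu^{1/2}\log\mu .
\]
\end{lemma}

\begin{proof}
Let $\lambda=e^{\sqrt i}$. The interval $I$ in question lies in $[\lambda,2\lambda]$ and has length at least $\lambda/(3\log\lambda)$. If $e_j$ are the eigenvectors of $A$ and $B$ is one of $B_k,B_k^*$, then
\[
\int_I\|QBP\|_2^2\,d\mu\le\sum_{\nu_l\le2\lambda}\sum_j|\nu_j-\nu_l|\,|\lb Be_l,e_j\rb|^2\le\sum_{\nu_l\le2\lambda}|[A,B]e_l|\,|Be_l|\le C\lambda^2 .
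\]
The integral over $I$ of the counting function in the statement is at most $C\lambda^{7/30}\lambda^{3/2}$. The first requirement excludes a set of measure $O(\lambda^{1/2})$. Chebyshev's inequality finishes the proof.
\end{proof}

From now on $\mu=\mu_i$. The \emph{excess} of an orthogonal projection $\Pi$ of rank $N$ with range in $V$ is
\[
X(\Pi)=\Tr(A\Pi)-\Tr(AP)=\Tr\big(|A-\mu|(\Pi-P)^2\big)\ge0 .
\]
The second equality holds because $P(\Pi-P)^2P=P-P\Pi P$ and $Q(\Pi-P)^2Q=Q\Pi Q$. Among projections of any finite rank, $P$ minimises the trace against $A-\mu$. Removing a vector from the range of $\Pi$, or adding one, therefore gives
\begin{equation}\label{ray}
\Lambda(x)\le\mu+X(\Pi)\ \text{ if }\Pi x=x,\qquad \Lambda(x)\ge\mu-X(\Pi)\ \text{ if }\Pi x=0 .
\end{equation}
With $\Pi^\perp=I-\Pi$, define $q(b,\Pi)=\re\Tr(\Pi b\Pi^\perp b)+\|\Pi^\perp b\Pi\|_2^2$.

\begin{lemma}\label{qform}
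For $z\in\C^m$ let $B_z=\sum z_kB_k$ and $b_z=\sum z_kb_k$. Then
\[
q(b_z,\Pi)\le\re\Tr(PB_zQB_z)+C|z|^2\big(\Er+\eta X(\Pi)\big).
\]
\end{lemma}

\begin{proof}
Take $|z|=1$ and put $r=\|\Pi-P\|_2$. The operators $\Pi b_z\Pi^\perp$ and $\Pi^\perp b_z\Pi$ are within $Cr/\eta$, in Hilbert--Schmidt norm, of $\eta^{-1}PB_zQ$ and $\eta QB_zP$ respectively. Hence
\[
q(b_z,\Pi)-\re\Tr(PB_zQB_z)\le C(\eta^2a^2+\eta^{-2}ar+\eta^{-2}r^2)\le C(\eta^2a^2+\eta^{-6}r^2).
\]
Since $0\le(\Pi-P)^2\le I$, we have $r^2\le\#\{j:|\nu_j-\mu|\le\eta^{-7}\}+\eta^7X(\Pi)$. Now use Lemma~\ref{thr} and $\eta^2\mu=\eta^{-13}\mu^{1/2}=\mu^{14/15}$.
\end{proof}

For an injective linear map $Y_0:\C^N\to V$ put $Y(t)=wS^\xi(t,0)Y_0$ and $D(t)=\frac12\log\det Y(t)^*Y(t)$. Let $\Pi(t)$ be the orthogonal projection onto the range of $Y(t)$, and let $X(t)$ be its excess. Suppose that $\xi$ is the sum of a Wiener process and an independent Cameron--Martin path. Then the columns of $Y$ are $H$-valued semimartingales with paths in $L^2_{\rm loc}(D(A))$, and the chain rule gives
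\begin{equation}\label{chain}
dD=\re\Tr(\Pi\circ dL),\qquad d\Pi=\Pi^\perp(\circ dL)\Pi+\Pi(\circ dL^*)\Pi^\perp,\qquad dL=-A\,dt+\sum_kb_k\,d\xi^k .
\end{equation}
The It\^o correction in $dD$ is $\frac12\sum_kq(b_k,\Pi)\,dt$. For $\xi=W$, Lemma~\ref{qform} yields
\begin{equation}\label{upper}
D(T)-D(0)+\frac12\int_0^TX\,dt\le(\ell+C\Er)T+\sum_k\int_0^T\re\Tr(b_k\Pi)\,dW^k .
\end{equation}
The integrands on the right are bounded. If $Y_0$ is an isometry onto $PH$, then $D(0)=0$, and since $Pw=P$,
\begin{equation}\label{detvol}
\Phi_T(\xi):=\log\big|\det\big(PS^\xi(T,0)|_{PH}\big)\big|\le D(T).
\end{equation}
The main point of the paper is that the upper bound \eqref{upper} is attained up to an error much smaller than $\mu T$, uniformly in $T$.

\begin{proposition}\label{key}
For every integer $T\ge1$ we have $\E\,\Phi_T(W)\ge(\ell-C\Er\log\mu)\,T$.
\end{proposition}

We postpone the proof and first derive the theorem.

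\subsection{Derivation of the weighted estimate}

\begin{proof}[Proof of Theorem \ref{thm-car}]
\textbf{Step 1: the excess of the adjoint flow is small.} Let $\tilde S=w^{-1}Sw$. For an integer $T$ and $0\le t\le T$, let $\Pi^T(t)$ be the orthogonal projection onto
\[
E(t)=\tilde S(T,t)^*PH=wS(T,t)^*PH,
\]
and let $X^T(t)$ be its excess. The process $t\mapsto S(T,T-t)^*$ is the flow with coefficients $B_k^*$, driven by the reversed Wiener process. Passing to adjoints changes none of $a$, $\ell$ and $\Phi_T$. So \eqref{upper}, \eqref{detvol} and Proposition~\ref{key} give
\[
\E\int_0^TX^T\,dt\le CT\Er\log\mu\le T\mu^{0.94}.
\]

Call an integer $r\in[0,T)$ \emph{bad for $T$} if $\int_r^{r+n}X^T>n\mu^{0.95}$ for some integer $n\in[1,T-r]$. Proceeding from the left, we can cover the bad integers by disjoint such intervals $[r,r+n)$. Their number is thus at most $\mu^{-0.95}\int_0^TX^T$. By stationarity, $r$ is bad for $T$ with probability $p_{T-r}$, where $p_T$ is the probability that $0$ is bad for $T$. Hence $T^{-1}\sum_{n\le T}p_n\le\mu^{-0.01}$, and $\liminf p_T\le\mu^{-0.01}$. By Fatou's lemma, the probability that $0$ is bad for all large $T$ is at most $\mu^{-0.01}$. This is summable in $i$. So, almost surely, for each large $i$ there are arbitrarily large $T$ with
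\begin{equation}\label{good}
\int_0^tX^T\,ds\le\mu^{0.95}(t+1),\qquad0\le t\le T .
\end{equation}
The rest of the proof is deterministic.

\textbf{Step 2: a dichotomy.} Divide each $[n,n+1]$ into $\lceil\mu^{1/2}\Xi_n\rceil$ equal steps, and call the partition points $0=t_0<t_1<\cdots$. By the law of large numbers, $[0,t]$ contains at most $C(\omega)\mu^{1/2}(t+1)$ of them. By Theorem~\ref{rough} each step is $C\mu^{-1/5}$-short. After conjugation by $w$ it is still $\mu^{-1/10}$-short, for $\tilde S$ and for its adjoint.

Put $\beta=\mu^{0.96}$ and let $T$ satisfy \eqref{good}. The operator $\tilde S(t,s)^*$ maps $E(t)$ onto $E(s)$, so $\tilde S(t,s)$ maps $E(s)^\perp$ into $E(t)^\perp$. Sum Lemma~\ref{path}(c) over the steps and use \eqref{ray} and \eqref{good}. For $i\ge i_0(\omega)$ and partition points $s\le t\le T$ this gives
\begin{align}
|\tilde S(t,s)y|&\le e^{-\mu(t-s)+\beta(t+1)}|y|,&&y\in E(s)^\perp,\label{d1}\\
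|x|&\le e^{\mu(t-s)+\beta(t+1)}|\tilde S(t,s)^*x|,&&x\in E(t).\label{d2}
\end{align}

\textbf{Step 3: summation.} We may assume that
\[
M=|u(0)|+\sup_te^{(\mu+3\beta)t}\|f\|_{L^2(t,t+1;V')}
\]
is finite. The vectors $u_k=w^{-1}u(t_k)$ satisfy $u_{k+1}=\tilde S(t_{k+1},t_k)u_k+\varphi_k$. By Lemma~\ref{path}(a), and because the steps have length at most $\mu^{-1/2}$,
\[
\|\tilde S(t_{k+1},t_k)\|\le C,\qquad|\varphi_k|\le e^{\beta/2}Me^{-(\mu+3\beta)t_{k+1}} .
\]
We also have $\sum_ke^{-\beta t_k}\le e^{\beta/2}$ for $i\ge i_0(\omega)$.

A unit vector $x\in E(t_k)$ can be written as $\tilde S(t,t_k)^*x(t)$ with $x(t)\in E(t)$, and then
\[
\lb u_k,x\rb=\lb w^{-1}u(T),x(T)\rb-\sum_{t_k\le t_j<T}\lb\varphi_j,x(t_{j+1})\rb .
\]
By \eqref{d2} and superexponential decay, the first term tends to zero as $T\to\infty$ through the values satisfying \eqref{good}. Thus
\[
|\Pi^T(t_k)u_k|\le e^{2\beta}Me^{-(\mu+\beta)t_k}+o(1).
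\]
The vectors $y_k=u_k-\Pi^T(t_k)u_k$ satisfy $y_{k+1}=\tilde S(t_{k+1},t_k)y_k+\psi_k$, where $\psi_k\in E(t_{k+1})^\perp$ and
\[
|\psi_k|\le C|\Pi^T(t_k)u_k|+|\varphi_k|\le e^{5\beta/2}Me^{-(\mu+\beta)t_{k+1}}+o(1).
\]
Now \eqref{d1} gives $|y_k|\le e^{-\mu t_k+\beta(t_k+1)}(\eta^{-1}+e^{3\beta})M+o(1)$. Let $T\to\infty$ with $k$ fixed, and use Lemma~\ref{path}(a) between partition points. We obtain $|u(t)|\le e^{5\beta}Me^{-(\mu-\beta)t}$ for all $t$, which implies \eqref{car}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We add to $W$ a complex multiple $\kappa$ of an independent copy of its low frequency part. At $\kappa=i$ the determinant can be bounded below directly. Subharmonicity carries the bound to some very small $\kappa$, but not to $\kappa=0$. The last step is made with the help of the following inequality.

Let $\mathfrak z$ have density $\pi^{-1}(1+|z|^2)^{-2}$ on $\C$. It has the law of $(g'+ig'')/\sqrt{2\mathsf e}$, where $g',g''$ are standard Gaussian, $\mathsf e$ is standard exponential, and the three are independent.

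\begin{lemma}\label{FSlem}
Let $p$ be an entire function of exponential type, $c\in\R$, $\kappa\in\C\setminus\{0\}$ and $\gamma=(c^2+|\kappa|^2)^{1/2}$. Let $\mathfrak s$ be a symmetric random sign independent of $\mathfrak z$, and let $g$ be standard Gaussian. Then
\[
\E\log|p(\mathfrak sc+\gamma\mathfrak z)|\ge\E\log|p(\kappa g)| .
\]
\end{lemma}

\begin{proof}
First let $p(z)=z-\alpha$ and put $s=|\alpha|^2+|\kappa|^2$. By concavity of the logarithm the right side is at most $\frac12\log s$. Averaging over circles gives $\E\log|\gamma\mathfrak z-\alpha|=\frac12\log(\gamma^2+|\alpha|^2)$. So the left side equals
\[
\tfrac14\log\big((s+2c^2)^2-4c^2(\re\alpha)^2\big)\ge\tfrac12\log s .
\]
For general $p\not\equiv0$ use Hadamard's factorisation. The exponential factors contribute equally to the two sides, since both variables are centred. The nonzero roots $\alpha$ satisfy $\sum|\alpha|^{-3/2}<\infty$, and $\log^+|(1-z/\alpha)e^{z/\alpha}|\le C|z/\alpha|^{3/2}$. As $\E|\mathfrak z|^{3/2}<\infty$, we may take expectations term by term.
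\end{proof}

We also need \eqref{upper} for the perturbed noises. Put $J_0=\lceil400\log_2\mu\rceil$ and $\tau=2^{-J_0}$.

\begin{lemma}\label{block}
Let $\hat W,U,Z$ be independent processes on $[0,1]$, where $\hat W$ is a Wiener process, $U$ is the piecewise linear interpolation with mesh $\tau$ of a Wiener process, and $Z$ is a complex Cameron--Martin path with $\E\int_0^1|\dot Z|\le\mu^{-3}$. Let $|\kappa|\le2$. Suppose that a random noise $\xi$ equals $\hat W+\kappa U+Z$ outside an event $\Omega_0$ with
\[
\E\big[\mathbf 1_{\Omega_0}(1+\log^+\|S^\xi(1,0)\|)\big]\le\mu^{-6}.
\]
Then $\E[D(1)-D(0)]\le\ell+\sigma\re\kappa^2+C\Er$ for every deterministic $Y_0$.
\end{lemma}

\begin{proof}
Consider first the noise $\hat W+\kappa U+Z$. By \eqref{chain}, inequality \eqref{upper} holds with two more terms on the right. The one coming from $Z$ is at most $CN\eta^{-1}\int|\dot Z|$. On a mesh interval $I=[s,s+\tau]$ on which $\kappa U$ has increment $z$, the other is
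\[
\frac1\tau\int_I\re\Tr(b_z\Pi)\,dt=\re\Tr(b_z\Pi(s))+\int_I\frac{s+\tau-t}\tau\,d\re\Tr(b_z\Pi(t)).
\]
If $|z|^2>\tau\eta^{-1/2}$, we bound the left side by $CN|z|/\eta$. By the Gaussian tail, the sum of these bounds is $O(1)$ in $L^2(\Omega)$.

Otherwise we use \eqref{chain} again. The terms containing $A$ are at most $C\|b_z\|_\B\Tr(A\Pi)$, because $b_z$ and $b_z^*$ are bounded on $V$. Hence the drift of $\re\Tr(b_z\Pi)$ is
\[
\tau^{-1}q(b_z,\Pi)+O\big(|z|\eta^{-3}(\mu N+X+N|\dot Z|)\big),
\]
and its diffusion coefficients are $O(N|z|\eta^{-2})$. By Lemma~\ref{qform} and the smallness of $\tau$, the contribution of $I$ is at most
\[
\re\Tr(b_z\Pi(s))+\tfrac12\re\Tr(PB_zQB_z)+C|z|^2\Er+\int_I\big(C\eta^{1/2}X+1+|\dot Z|\big)dt
\]
plus a stochastic integral against $\hat W$.

Sum over the intervals with $|z|^2\le\tau\eta^{-1/2}$. The first terms are martingale differences, since $z$ is symmetric and independent of the past. The second terms have total mean $\sigma\re\kappa^2+O(1)$, and the third have total mean $O(\Er)$. The integral of $X$ is absorbed by the left side of \eqref{upper}. Thus
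\[
D(1)-D(0)\le\Theta+CN\eta^{-1}\int_0^1|\dot Z|,\qquad\E\Theta\le\ell+\sigma\re\kappa^2+C\Er,\qquad\|\Theta\|_{L^2(\Omega)}\le\mu^3 .
\]
For $\xi$ we use this bound outside $\Omega_0$, noting that $|\E[\mathbf 1_{\Omega_0}\Theta]|\le1$. On $\Omega_0$ we use $D(1)-D(0)\le N\log(\|S^\xi(1,0)\|/\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We construct noises on $[0,1]$ and extend them to $[0,T]$ by concatenating independent copies.

\textbf{Step 1: a representation of the Wiener process.} Let $\tilde W=\sum_{j\ge0}\tilde W_j$ be the Schauder expansion of an auxiliary Wiener process, as in Lemma~\ref{haar}. The level $\tilde W_j$ is a standard Gaussian vector in a subspace $\mathcal H_j$ of the Cameron--Martin space $\mathcal H$, and $\dim\mathcal H_j\le m2^j$. Let $J$ be the least integer $\ge J_0$ such that
\begin{equation}\label{quiet}
\sum_{j>J}\|\tilde W_j\|_{2/5}+\sum_{j,l>J}\Big\|\int\tilde W_j\otimes d\tilde W_l\Big\|_{4/5}\le\mu^{-10}.
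\end{equation}
Since $\mu^{10}2^{-j/20}\le2^{-j/40}$ for $j\ge J_0$, Lemma~\ref{haar} gives, for every $r$,
\begin{equation}\label{tail}
\PP(J>j)\le C_r2^{-rj},\qquad j\ge J_0 .
\end{equation}
Put $a_j=1$ for $j\le J_0$ and $a_j=4^{-j}$ for $j>J_0$. Take independent symmetric signs $\mathfrak s_j$ and set
\[
R=\sum_{j>J}\mathfrak s_j(1-a_j^2)^{1/2}\tilde W_j .
\]
By \eqref{quiet} the series converges as a rough path, and $\rn R\le C\mu^{-5}$.

Choose an orthonormal basis $(h_n)$ of $\mathcal H$, measurably in $\tilde W$, as follows. For $J_0<j\le J$ take a basis of $\mathcal H_j$ whose first element is $\tilde W_j/|\tilde W_j|_{\mathcal H}$. For all other $j$ take the Schauder functions. If $h_n\in\mathcal H_j$, put $j(n)=j$ and $\eps_n=a_j$. Let $c_n=(1-a_j^2)^{1/2}|\tilde W_j|_{\mathcal H}$ if $h_n$ is one of the first elements just mentioned, and $c_n=0$ otherwise. Let $g_n,g_n',g_n''$ be further independent standard Gaussians. Then
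\begin{equation}\label{rep}
W=R+\sum_n(\mathfrak s_{j(n)}c_n+\eps_ng_n)h_n
\end{equation}
is a Wiener process. Indeed, its $j$-th level is $\mathfrak s_j(1-a_j^2)^{1/2}\tilde W_j$ plus $a_j$ times an independent standard Gaussian vector in $\mathcal H_j$. Its Stratonovich lift is the limit of the lifts of the partial sums over levels, so it is the translate of $R$ by the sum in \eqref{rep}.

\textbf{Step 2: two holomorphic families.} Fix an integer $J_1\ge J_0$ and call $n$ \emph{active} if $j(n)\le\max(J,J_1)$. No constant below depends on $J_1$. Put $\gamma=\tau^2$ and $\gamma_n=(c_n^2+\gamma^2\eps_n^2)^{1/2}$. With further independent standard exponentials $\mathsf e_n$, define $s_n>0$ by $\eps_n\sinh s_n=\gamma_n/\sqrt{2\mathsf e_n}$. For $\kappa\in\C$ and $|\im\zeta|<2$ let
\begin{align*}
R'&=R+\sum_{n\text{ inactive}}\eps_n(g_n+ig_n')h_n,\\
\xi_\kappa&=R'+\sum_{n\text{ active}}\eps_n(g_n+\kappa g_n')h_n,\\
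\xi^\zeta&=R'+\sum_{n\text{ active}}\big(\mathfrak s_{j(n)}c_n+\eps_ng_n\cos(s_n\zeta)+\eps_ng_n'\sin(s_n\zeta)\big)h_n .
\end{align*}
The Gaussian law of $(g_n,g_n')$ is invariant under rotations, so the law of $\xi^\zeta$ depends only on $y=\im\zeta$. Comparing covariances, this law is also obtained by using the active coefficients
\begin{equation}\label{coef}
\mathfrak s_{j(n)}c_n+\eps_ng_n+\eps_n\sinh(s_ny)(g_n'+ig_n'').
\end{equation}

For each of these noises, \eqref{type} bounds $\log^+\|S(1,0)\|$ by $C(1+\Sigma)$, where $\Sigma$ is the sum of the absolute values of the coefficients of the $h_n$. We have $\E\,\mathsf e_n^{-|y|/2}<\infty$ for $|y|<2$. Hence, given $\tilde W$, the supremum of $\Sigma$ over a fixed compact set of parameters has mean at most a constant times
\[
\sum_{j\le J}4^j(1+|\tilde W_j|_{\mathcal H})^2 .
\]
By \eqref{tail} this variable is integrable, and its integral over $\Omega_0=\{J>J_0\}$ is smaller than any power of $\mu^{-1}$. In particular $\E\Phi_T(\xi_\kappa)$ and $\E\Phi_T(\xi^\zeta)$ are subharmonic or identically $-\infty$.

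Outside $\Omega_0$ all $c_n$ vanish, the $h_n$ are the Schauder functions, and the active set is deterministic. Let $\hat W$ be the Wiener process $\sum_j\mathfrak s_j(1-a_j^2)^{1/2}\tilde W_j+\sum_n\eps_ng_nh_n$ formed with the Schauder functions on the whole probability space. Outside $\Omega_0$ we then have $\xi_\kappa=\hat W+\kappa U+Z$. Here $U$ is built from the $g_n'$ with $j(n)\le J_0$, the path $Z$ is built from the other $g_n'$, and $\E\int|\dot Z|\le C\tau$ for $|\kappa|\le2$.

Likewise, the noise \eqref{coef} with $y=\frac32$ equals $\hat W+Z$ outside $\Omega_0$, with $Z$ independent of $\hat W$. When $c_n=0$ we have $\E\sinh(3s_n/2)\le C\gamma$, so again $\E\int|\dot Z|\le C\gamma2^{J_0}+C\tau\le C\tau$. Applying Lemma~\ref{block} on each unit interval and using \eqref{detvol}, we get
\begin{equation}\label{two}
\E\Phi_T(\xi_\kappa)\le(\ell+\sigma\re\kappa^2+C\Er)T\quad(|\kappa|\le2),\qquad\E\Phi_T(\xi^{3i/2})\le(\ell+C\Er)T .
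\end{equation}

\textbf{Step 3: the point $\kappa=i$.} Given $R$, the law of $\xi_i-R$ is invariant under multiplication by complex numbers of modulus one. The sub-mean value inequality gives $\E\Phi_T(\xi_i)\ge\E\Phi_T(R)$.

Divide $[0,T]$ into steps of length $h=1/\lceil\mu\rceil$. By Lemma~\ref{path}(b), on each step
\[
e^{h\mu}S^R=M_+\oplus M_-+O(\mu^{-5}),
\]
where $M_+$ and $M_-$ are the restrictions of $e^{h(\mu-A)}$ to $PH$ and $QH$. By Lemma~\ref{thr}, both $\|M_+^{-1}\|$ and $\|M_-\|$ are at most $1-\frac12\mu^{-2}$. So the graph of a contraction $K:PH\to QH$ is mapped to the graph of
\[
\big(M_-K+O(\mu^{-5})\big)\big(M_++O(\mu^{-5})\big)^{-1},
\]
which is again a contraction. Start from $K=0$. Each step multiplies the absolute value of the determinant in \eqref{detvol} by $\exp(-h\Tr(AP)+O(N\mu^{-5}))$. Hence $\Phi_T(R)\ge-(\Tr(AP)+1)T=(\ell-\sigma-1)T$.

\textbf{Step 4: a small value of $\kappa$.} The function $\E\Phi_T(\xi_\kappa)-(\ell+\sigma\re\kappa^2)T$ is subharmonic, so its maximum over $|\kappa|=r$ is convex in $\log r$. This maximum is at most $C\Er T$ for $r=2$ by \eqref{two}, and at least $-T$ for $r=1$ by Step 3. Since $\log(1/\gamma)\le C\log\mu$ and $|\sigma|\gamma^2\le1$, there is a deterministic $\kappa$ with $|\kappa|=\gamma$ and
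\[
\E\Phi_T(\xi_\kappa)\ge(\ell-C\Er\log\mu)T .
\]

\textbf{Step 5: return to the real noise.} For $y=1$ the coefficient \eqref{coef} is $\eps_ng_n+\mathfrak s_{j(n)}c_n+\gamma_n\mathfrak z_n$, with independent copies $\mathfrak z_n$ of $\mathfrak z$. In $\xi_\kappa$ the coefficient is $\eps_ng_n+\kappa\eps_ng_n'$. Condition on $\tilde W$, $R'$ and all the $g_n$, in every unit interval. Finitely many independent coefficients remain, and by Lemma~\ref{path} the determinant is entire of exponential type in each of them. Replacing them one at a time by means of Lemma~\ref{FSlem}, we find
\[
\E\Phi_T(\xi^{i})\ge\E\Phi_T(\xi_\kappa)\ge(\ell-C\Er\log\mu)T .
\]
The subharmonic function $\E\Phi_T(\xi^\zeta)$ depends only on $\im\zeta$, so it is convex in that variable. With \eqref{two} this gives
\[
\E\Phi_T(\xi^0)\ge3\,\E\Phi_T(\xi^i)-2\,\E\Phi_T(\xi^{3i/2})\ge(\ell-C\Er\log\mu)T .
\]
Finally, by \eqref{rep}, $\xi^0-W=i\sum_{n\text{ inactive}}\eps_ng_n'h_n$, which tends to zero in the Cameron--Martin norm as $J_1\to\infty$. So $\Phi_T(\xi^0)\to\Phi_T(W)$ in $[-\infty,\infty)$, and by \eqref{type} there is an integrable upper bound independent of $J_1$. Fatou's lemma gives $\E\Phi_T(W)\ge\limsup_{J_1}\E\Phi_T(\xi^0)$, as required.
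\end{proof}

\section{Proof of Theorems \ref{thm-lin} and \ref{thm-nl} on the spectral limit}\label{s3}

By Lemma~\ref{path} the operators $S(n+1,n)$ are compact and injective, and $\E\log^+\|S(1,0)\|<\infty$. So Theorem~\ref{MET} applies. By \eqref{temp}, exponential rates along the integers agree with those in continuous time.

\begin{proof}[Proof of Theorem \ref{thm-lin}]
If $S(t,0)x$ decays superexponentially, then \eqref{car} with $f=0$ gives $|S(t,0)x|\le\exp(\mu_i^{0.97}-\mu_i^-t)|x|$ for all large $i$. Hence $S(t,0)x=0$ for all $t>0$, and $x=0$. With Theorem~\ref{MET} this proves (i). If there were only finitely many finite exponents, the superexponentially decaying data would form a subspace of finite codimension, which is impossible.

Let $x$ be orthogonal to all the Oseledets spaces at time $0$, and let $a\in\R$ not be an exponent. In the notation of Theorem~\ref{MET},
\[
|S(0,-n)^*x|\le\|S(0,-n)\pi^-_{-n}\|\,|x|\le e^{an+o(n)}|x| .
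\]
Thus $S(0,-t)^*x$ decays superexponentially. It solves \eqref{eq} with coefficients $B_k^*$, the reversed Wiener process and $f=0$. By (i) for that equation, $x=0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nl}]
Let $\chi=\limsup t^{-1}\log|u(t)|\in[-\infty,0)$. By \textbf{(A3)} and \eqref{decay}, $\|f\|_{V'}\le C|u|^\vartheta\|u\|$. Since $|u|^\vartheta$ decays exponentially, the term with $f$ in \eqref{temp} can be absorbed for large $t$. Therefore
\begin{equation}\label{force}
\sup_{[t,t+1]}|u|\le e^{o(t)}|u(t)|,\qquad\|f\|_{L^2(t,t+1;V')}\le e^{o(t)}|u(t)|^{1+\vartheta}.
\end{equation}

\textbf{Step 1: $\chi$ is finite.} Suppose that $\chi=-\infty$. Then $\psi(s)=\log\sup_te^{st}|u(t)|$ is finite, increasing and convex. So $g(s)=(\psi(s)-\psi(0))/s$ is nonnegative and nondecreasing for $s>0$. Choose $t_*\ge1$ such that the last factor $e^{o(t)}$ in \eqref{force} is at most $e^t$ for $t\ge t_*$. Then \eqref{car} gives, with $C$ depending on $u$ but not on $i$,
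\[
\psi(\mu_i^-)\le C+\mu_i^{0.97}+\max\Big\{t_*\mu_i^+,\ (1+\vartheta)\,\psi\Big(\frac{\mu_i^++1}{1+\vartheta}\Big)\Big\}.
\]
Since $\mu_i/\mu_{i-1}\to1$, the last argument of $\psi$ is at most $\mu_{i-1}^-$ for large $i$. Hence the numbers $g_i=\max\{g(\mu_i^-),t_*\}$ satisfy
\[
g_i\le(1+C\mu_i^{-0.03})\,g_{i-1}.
\]
As $\sum\mu_i^{-0.03}<\infty$, the function $g$ is bounded, say by $T$. Then $|u(t)|\le e^{\psi(0)+s(T-t)}$ for all $s>0$, so $u(t)=0$ for $t>T$. By \eqref{eqv} and \textbf{(A3)}, $|v'+Av|\le n(t)\|v\|$ with $n\in L^2_{\rm loc}$. Theorem~\ref{BU} gives $u(0)=0$, a contradiction.

\textbf{Step 2: $\chi$ is a Lyapunov exponent.} By \eqref{temp} and \eqref{force},
\[
u(n+1)=S(n+1,n)u(n)+\varphi_n,\qquad|\varphi_n|\le e^{(1+\vartheta)\chi n+o(n)} .
\]
Choose $a\in((1+\vartheta)\chi,\chi)$ which is not an exponent, and set
\[
y_n=\sum_{0\le k<n}S(n,k+1)\pi^-_{k+1}\varphi_k-\sum_{k\ge n}S(n,k+1)\pi^+_{k+1}\varphi_k .
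\]
By Theorem~\ref{MET} the series converges and $|y_n|\le Ce^{an}$. The sequence $y_n$ obeys the same recursion as $u(n)$, so $u(n)-y_n=S(n,0)x$ with $x=u(0)-y_0$. By \eqref{temp}, $|u(t)-S(t,0)x|\le e^{at+o(t)}$. As $a<\chi$, we have $x\ne0$, and $\chi$ is the exponent $\lambda_j$ of $x$. This proves \eqref{asym}.

If the $B_k$ are skew-symmetric, then $G$ is orthogonal. If also $\lb F(u),u\rb=0$, then \eqref{eqv} gives $\frac d{dt}\log|u|=-\Lambda(u)$, and \eqref{cesaro} follows.
\end{proof}

\section{Applications and examples}\label{s4}

\subsection{Linear equations}

\begin{example}
Let $\mathcal O\subset\R^d$, $d\le3$, be any nonempty bounded open set. Let $c_0\in L^\infty(\mathcal O)$ and $c_1,\dots,c_m\in W^{2,\infty}(\R^d)$ be real, and consider the It\^o equation
\[
du=(\Delta u+c_0u)\,dt+\sum_kc_ku\,dW^k,\qquad u|_{\partial\mathcal O}=0 .
\]
Take $H=L^2(\mathcal O)$, $B_k=c_k$ and $A=-\Delta-c_0+\frac12\sum c_k^2+\text{const}$. The constant makes $A$ positive and only shifts the exponents. Comparison with a cube gives \textbf{(A1)}, and $[A,B_k]=-2\nabla c_k\cdot\nabla-\Delta c_k$ gives \textbf{(A2)}. So Theorem~\ref{thm-lin} applies.

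The same holds on closed Riemannian manifolds of dimension at most three. It also holds for systems in Stratonovich form, with a symmetric matrix $c_0$ and arbitrary matrices $c_1,\dots,c_m$.
\end{example}

\subsection{The Navier--Stokes equations}
Let $\mathbb T$ be any flat torus of dimension two or three. Let $H$ be the space of square integrable divergence free vector fields with mean zero, and let $\mathsf P$ be the orthogonal projection onto $H$. For $\nu>0$ and matrix fields $c_k\in W^{2,\infty}(\mathbb T)$ consider
\begin{equation}\label{NS}
du+\mathsf P(u\cdot\nabla u)\,dt=\nu\Delta u\,dt+\sum_k\mathsf P(c_ku)\circ dW^k .
\end{equation}
This is the type of noise in the Navier--Stokes example of \cite{BN}. Let $S$ be the flow of the corresponding stochastic Stokes equation.

\begin{corollary}
Theorem~\ref{thm-lin} holds for $S$. Almost surely, every global strong solution of \eqref{NS} satisfying \eqref{decay} satisfies \eqref{asym}. If the matrices $c_k(x)$ are skew-symmetric, then almost surely \emph{every} nonzero global strong solution satisfies \eqref{asym}, and
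\[
\lim_{t\to\infty}\frac\nu t\int_0^t\frac{\|\nabla u(s)\|_{L^2}^2}{\|u(s)\|_{L^2}^2}\,ds=-\lambda_j<\infty .
\]
In dimension two the last assertion covers all initial data in $V\setminus\{0\}$.
\end{corollary}

\begin{proof}
Take $A=-\nu\Delta$, $B_k=\mathsf Pc_k$ and $F(x)=\mathsf P(x\cdot\nabla x)$. Assumption \textbf{(A1)} is clear, and \textbf{(A2)} holds because $\mathsf P$ commutes with $\Delta$. The standard inequalities
\[
\|F(x)\|_{V'}\le C|x|^{1/2}\|x\|^{3/2},\qquad|F(x)|\le C\|x\|^{3/2}|Ax|^{1/2}
\]
give \textbf{(A3)} with $\vartheta=\frac12$.

It remains to check \eqref{decay} in the skew-symmetric case. Then $\frac d{dt}|u|^2=-2\|u\|^2$, so $|u(t)|\le e^{-\nu_1t}|u(0)|$, and each $[n,n+1]$ contains a time at which $\|u\|\le e^{-\nu_1n}|u(0)|$. On a $\rho_0$-short interval, testing \eqref{eqv} with $Av$ gives $\frac d{dt}\|v\|^2\le C(\|v\|^2+\|v\|^6)$. So, as long as it stays below one, $\|u\|$ grows on $[n,n+2]$ by a factor at most $\exp C(\Xi_n+\Xi_{n+1})=e^{o(n)}$. Hence $\|u(t)\|\to0$.

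In dimension two, the energy identity and the bound $|F(x)|\le C|x|^{1/2}\|x\|\,|Ax|^{1/2}$ give global strong solutions of \eqref{eqv} for all data in $V$, by the usual Galerkin argument.
\end{proof}

\appendix
\section{Some standard results}

The first statement follows from the factorial decay of iterated integrals and the continuity of solutions of rough equations; see \cite{Ly} and \cite[Chapters 8 and 9]{FH}. The homogeneous norm is $\rn\xi=\|\xi\|_{2/5}+\|\int\xi\otimes d\xi\|_{4/5}^{1/2}$, where the subscripts denote H\"older seminorms.

\begin{theorem}\label{rough}
For every noise $\xi$, the equation $dG=\sum_kB_kG\,d\xi^k$, $G(s,s)=I$, has a unique solution in $\B$. It is invertible and depends continuously on $\xi$. If $\rho=\rn\xi_{[s,t]}|t-s|^{2/5}\le1$, then $\|G(t,s)^{\pm1}-I\|_\B\le C\rho$. For the Stratonovich lift of a Wiener process, $G$ is almost surely the Stratonovich solution.
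\end{theorem}

\begin{theorem}[\cite{BT,Gh}]\label{BU}
Let $v\in C([0,T];V)\cap L^2(0,T;D(A))$ satisfy $|v'+Av|\le n(t)\|v\|$ with $n\in L^2(0,T)$. If $v(T)=0$, then $v\equiv0$.
\end{theorem}

\begin{theorem}[\cite{Ru,LL}]\label{MET}
Let $S(n+1,n)$, $n\in\mathbb Z$, be a stationary ergodic sequence of injective compact operators on $H$ with $\E\log^+\|S(1,0)\|<\infty$. There is a deterministic set of real exponents $\lambda_1>\lambda_2>\cdots$, possibly finite or empty and with no finite accumulation point. To each $\lambda_j$ corresponds an equivariant family of finite dimensional Oseledets spaces. Almost surely, for every $x$, the limit of $n^{-1}\log|S(n,0)x|$ exists and is some $\lambda_j$ or $-\infty$.

If $a\in\R$ is not an exponent, there are equivariant projections with $\pi_n^++\pi_n^-=I$ such that the range of $\pi_n^+$ is the sum of the Oseledets spaces at time $n$ with $\lambda_j>a$, and
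\[
\|S(n,k)\pi_k^-\|\le K_ke^{a(n-k)}\quad(n\ge k),\qquad\|S(n,k)\pi_k^+\|\le K_ke^{a(n-k)}\quad(n\le k).
\]
Here $K_k=e^{o(|k|)}$, and for $n<k$ the operator $S(n,k)$ is the inverse of $S(k,n)$ between the ranges of $\pi_n^+$ and $\pi_k^+$.
\end{theorem}

\begin{lemma}\label{haar}
Let $W=\sum_{j\ge0}W_j$ be a Wiener process on $[0,1]$, where $\sum_{j\le J}W_j$ is its piecewise linear interpolation with mesh $2^{-J}$. For every $r<\infty$, the $L^r(\Omega)$ norms of $\|W_j\|_{2/5}$ and of $\|\int W_j\otimes dW_l\|_{4/5}$ are at most $C_r2^{-j/20}$ and $C_r2^{-(j+l)/20}$ respectively.
\end{lemma}

\begin{proof}
Let $\delta=t-s$. Then $\E|W_j(t)-W_j(s)|^2\le C\min(\delta,2^{-j})$, and we claim that
\[
\E\Big|\int_s^t(W_j-W_j(s))\otimes dW_l\Big|^2\le C\delta\min(\delta,2^{-\max(j,l)}).
\]
For $j<l$, condition on $W_j$ and expand $\dot W_l$ in Haar functions. These have mean zero, so each one supported in $[s,t]$ contributes $O(4^{-l})$ to the variance. Each of the at most two others that meet $[s,t]$ contributes $O(\delta\min(\delta,2^{-l}))$. For $j>l$, integrate by parts. For $j=l\ge1$ the path retraces a segment on the support of each Haar function, so only the two end pieces contribute. The case $j=l=0$ is immediate.

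All moments are comparable in the second Wiener chaos. Kolmogorov's criterion for rough paths \cite[Theorem 3.1]{FH}, applied with exponent $9/20$ to $(2^{j/20}W_j,2^{l/20}W_l)$, now gives the result.
\end{proof}

\end{document}
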